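# Dynamic Matrix Inverse: A Short Proof via a Sliding Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Brand, Nanongkai and Saranurak [FOCS'19] showed that the inverse of an $n\times n$ matrix can be maintained with $O(n^{1.407})$ field operations per element update and element query, and with $O(n^{1.529})$ per column update and row query. We give a short proof of both results, with the same trade-offs and worst-case guarantees, over every field.

One algorithm handles both settings. It keeps an outdated inverse together with a *window*, the submatrix of the current inverse indexed by the recent updates. Every formula it uses follows from the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, and no matrix is inverted after pre-processing. The window does not depend on the outdated inverse, so it stays valid when that inverse is replaced. This gives worst-case bounds without restarts, parallel copies or replayed updates.

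## 1 Introduction

A *dynamic matrix inverse* algorithm receives a sequence of changes to an invertible $n\times n$ matrix $A$ and answers questions about $A^{-1}$. An *element update* changes one entry of $A$, and a *column update* changes one column. An *element query* asks for one entry of $A^{-1}$, and a *row query* asks for one row. Such algorithms are used to maintain determinants, ranks, reachability and maximum matching sizes.

The formula of Sherman and Morrison [SM50] handles an update in $O(n^2)$ operations. Sankowski [San04] obtained subquadratic bounds for element updates by batching them and using fast matrix multiplication. Van den Brand, Nanongkai and Saranurak [BNS19] added a second level of batching and reached $O(n^{1.407})$. They also obtained $O(n^{1.529})$ for column updates.

Their proof writes $A$ as a product of three matrices and maintains the inverse of each factor by a different method. The last factor is too expensive to write down, so it is accessed through an oracle. Both levels are reset periodically. Each reset is made worst-case by running two phase-shifted copies, which must catch up on the updates they missed. *How much of this structure do the bounds require?*

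### 1.1 Our Results (Details in Section 4)

We reprove the two main theorems of [BNS19], their Theorems 4.1 and 4.2, for all parameter values. The bounds are theirs, and our contribution is the algorithm and its proof. The only results we import are standard facts on static matrix multiplication and inversion. We do not treat their conditional lower bounds or look-ahead variants.

| | [BNS19] | This paper |
|---|---|---|
| Recent updates are handled by | inverses of two transformation matrices, one given by an oracle | a submatrix of $A^{-1}$ |
| Element updates | reduced to column updates | same routine as column updates |
| Inversions after pre-processing | blocks of the transformation matrices | one scalar per update |
| Worst-case bounds | two copies with catch-up, at each level | one copy, no catch-up |

### 1.2 Other Related Work

**Other proofs.** The closest proof of the element bound that we know is by van den Brand, Forster and Nazari [BFN22, Section 5.1], who also extend the result to maintaining submatrices. They write the matrix as $A'+U'V'^\top+UV^\top$ and stack two data structures, one for each low-rank term, using the Woodbury identity. Jiang, Song, Weinstein and Zhang [JSWZ20] use a multi-level Woodbury identity and block LU decompositions to get amortized bounds for a related problem. Our proof needs neither the Woodbury identity nor the auxiliary inverses that come with it. The simplifications in [Bra21] concern applications and use the two theorems as black boxes.

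**Origins of the ingredients.** The two batch sizes come from [BNS19]. Storing a matrix as an explicit part plus a buffer of low-rank terms goes back at least to Demetrescu and Italiano [DI00]. Updating only a submatrix of an inverse appears in [San05, Har09]. Declaring recently updated indices to be "terminals" is familiar from dynamic vertex sparsifiers [DGGP19].

Our basic identity is the classical resolvent identity, which physicists call the Dyson equation. Quantum Monte Carlo simulations use related "delayed" and "submatrix" updates [NMS+09, SX24]. The latter work with an auxiliary matrix of Woodbury type.

What we believe to be new is the use of a sliding submatrix of the *current* inverse as the only inverse information that changes with every update, and the worst-case schedule that this allows.

## 2 Overview of Our Algorithm

Let $M=A^{-1}$, and let $N$ be the inverse of an earlier version of $A$. Suppose all changes since then lie in rows $I$ and columns $J$, and collect them in an $I\times J$ matrix $\Delta$.

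**Previous maintenance of the correction.** The Woodbury identity recovers $M$ from $N$ and the small inverse $(\mathbb I+\Delta N_{J,I})^{-1}$. This inverse depends on $N$, as do the transformation matrices of [BNS19]. It becomes obsolete whenever $N$ is replaced. For a worst-case bound, the replacement has to be spread over many updates, and the small inverse for the new $N$ must then be built for those updates too.

**Our maintenance via a window (details in Section 4.1).** We store $W=M_{J,I}$ instead. No information is lost, because
$$(\mathbb I+\Delta N_{J,I})^{-1}=\mathbb I-\Delta W .$$
This equation only motivates the choice and is not used below. The advantage of $W$ is that its definition does not involve $N$. When a newer $N$ becomes available, we delete the rows and columns of $W$ that are no longer needed, and the remaining entries are already correct.

**Summary.** For element updates we use batch sizes $m\le k$ and store $N$ as an explicit matrix minus a product with inner dimension $O(k)$. Each term of the update time belongs to one task.

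| Task | Frequency | Cost |
|---|---|---|
| Extend and update the window | every update | $O(mk)$ |
| Append a low-rank term to $N$ | every $m$ updates | five products with dimensions at most $n,2k,m$ |
| Merge such terms into the explicit matrix | every $k$ updates | one product with dimensions at most $n,k,n$ |

For column updates the window consists of complete rows, and $N$ is stored explicitly.

## 3 Preliminaries

**Notation.** Let $[n]=\{1,\dots,n\}$, and let $e_j$ be the $j$th unit vector. The submatrix of $M$ with rows $P$ and columns $Q$ is $M_{P,Q}$. A single index stands for a singleton, and $*$ stands for all indices. Submatrices keep their original row and column labels. A product over an empty index set is zero.

**Updates.** As in [BNS19, Section 4], the matrix $A$ is over an arbitrary field and is invertible at all times, and we count field operations. We store $A$, so every update can be written as $A\leftarrow A+ue_j^\top$. This update *touches* column $j$. In an element update $u$ is a multiple of some $e_i$, and the update also touches row $i$.

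**Fast matrix multiplication.** We write $O(n^{\omega(a,b,c)})$ for the cost of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix, and $\omega=\omega(1,1,1)$. We follow the usual convention of omitting an arbitrarily small constant in the exponent. The function $\omega(a,b,c)$ is symmetric and monotone in its arguments [BCS97]. The cost is at least the size of the input and output, and scaling the dimensions by a constant changes it by a constant factor. An $n\times n$ matrix can be inverted, and its determinant computed, in $O(n^\omega)$ operations [BH74].

**Jobs.** To run a computation of at most $\tau$ steps as a *job* over $h$ updates, we execute $\lceil\tau/h\rceil$ of its steps during each update. Our jobs write only to their own memory, and their inputs do not change while they run.

## 4 Dynamic Matrix Inverse

Both algorithms below are deterministic, and all bounds are worst-case.

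**Theorem 4.1 (column updates).** *Let $0\le\varepsilon\le1$. After $O(n^\omega)$ operations of pre-processing, $A^{-1}$ can be maintained with*
$$O\big(n^{1+\varepsilon}+n^{\omega(1,1,\varepsilon)-\varepsilon}\big)$$
*operations per column update and $O(n^{1+\varepsilon})$ per row query.*

**Theorem 4.2 (element updates).** *Let $0\le\varepsilon_1\le\varepsilon_2\le1$. After $O(n^\omega)$ operations of pre-processing, $A^{-1}$ can be maintained with*
$$O\big(n^{\varepsilon_1+\varepsilon_2}+n^{\omega(1,\varepsilon_1,\varepsilon_2)-\varepsilon_1}+n^{\omega(1,1,\varepsilon_2)-\varepsilon_2}\big)$$
*operations per element update and $O(n^{\varepsilon_1+\varepsilon_2})$ per element query.*

Balancing the terms gives $O(n^{1.529})$ and $O(n^{1.407})$, respectively (Appendix A). Section 4.1 contains the algebra and Section 4.2 the algorithm. Section 4.3 derives the two theorems by choosing how to store the old inverse.

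### 4.1 Window Maintenance

Let $A$ and $\bar A$ be invertible, and put $M=A^{-1}$, $N=\bar A^{-1}$ and $D=A-\bar A$. Expanding $D$ shows that $NDM=N-M=MDN$. Hence
$$M=N-NDM=N-MDN. \tag{1}$$

**Lemma 4.3.** *Suppose $D$ is zero outside $I\times J$. Let $\Delta=D_{I,J}$ and $W=M_{J,I}$.*

*(a) For every $p\in[n]$, we have $M_{p,I}=N_{p,I}-N_{p,I}\,\Delta\,W$.*

*(b) For every $Q\subseteq[n]$, we have $M_{J,Q}=N_{J,Q}-W\,\Delta\,N_{J,Q}$.*

*(c) We have $M=N-XY$, where $X=N_{*,I}\,\Delta$ and $Y=M_{J,*}$.*

*(d) Let $j\in J$, let $u$ be zero outside $I$, and suppose $A+ue_j^\top$ has an inverse $M'$. Then $\gamma=1+W_{j,I}u_I$ is nonzero, and*
$$M'_{J,I}=W-\gamma^{-1}(Wu_I)\,W_{j,I}.$$

*Proof.* Since $D$ is zero outside $I\times J$, equation (1) reads
$$M=N-N_{*,I}\,\Delta\,M_{J,*}=N-M_{*,I}\,\Delta\,N_{J,*}.$$
The first expression is (c), and its restriction to $\{p\}\times I$ is (a). The restriction of the second expression to $J\times Q$ is (b).

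Part (d) is the Sherman–Morrison formula. Applying (1) to $A+ue_j^\top$ and $A$ gives $M'=M-(Mu)M'_{j,*}$. Row $j$ of this equation says $\gamma M'_{j,*}=M_{j,*}$. The right side is nonzero because $M$ is invertible, so $\gamma\ne0$. Thus $M'=M-\gamma^{-1}(Mu)M_{j,*}$, and we restrict this to $J\times I$. ∎

### 4.2 Window Maintenance implies Dynamic Matrix Inverse

Fix an integer $1\le m\le n$ and divide the updates into *phases* of $m$ updates each. Algorithm 1 stores an old inverse $N$ and a tuple $(I,J,\Delta,W)$. During each phase it runs one job, which prepares the next value of $N$.

In the column setting, $I=[n]$ at all times. The arguments $q$ and $i$ are then omitted, and line 2 is skipped.

---

**Algorithm 1**

**Initialize.** Compute $N=A^{-1}$. Set $J=\emptyset$, and in the element setting $I=\emptyset$. The first job is empty and returns $X,Y$ with inner dimension $0$.

**Extend$(p,q)$.**

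1. If $p\notin J$, append the row $M_{p,I}$ to $W$ using Lemma 4.3(a). Add $p$ to $J$ and a zero column to $\Delta$.
2. If $q\notin I$, append the column $M_{J,q}$ to $W$ using Lemma 4.3(b). Add $q$ to $I$ and a zero row to $\Delta$.

**Query$(p,q)$.** Run Extend$(p,q)$ on a copy of $(I,J,\Delta,W)$. Return entry $(p,q)$ of the extended window, or its row $p$ in the column setting.

**Update$(u,j)$**, where $u$ is a multiple of $e_i$ in the element setting.

3. Run Extend$(j,i)$.
4. Update $W$ using Lemma 4.3(d), and add $u_I$ to column $j$ of $\Delta$.
5. Execute this update's share of the job. Stop here unless the phase has ended.
6. Replace $N$ by $N-XY$, where $X,Y$ are the matrices returned by the job.
7. Delete from $J$, and in the element setting from $I$, the indices not touched in this phase. Restrict $W$ accordingly. Set $\Delta$ to the sum of this phase's updates, restricted to $I\times J$.
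8. Start a job, to run over the next phase, that uses a copy of $(I,J,\Delta,W)$ to compute
$$X=N_{*,I}\,\Delta,\qquad Y=N_{J,*}-W\Delta N_{J,*}.$$

---

**Lemma 4.4.** *Algorithm 1 answers all queries correctly. Let $s=n$ in the column setting and $s=m$ in the element setting. Every job starts with $|I|\le s$ and $|J|\le m$. Apart from lines 5 and 6, an update or query reads $O(s)$ entries of $N$ and performs $O(sm)$ further operations.*

*Proof.* Let $A^{(\ell)}$ be the matrix at the end of phase $\ell$. Let $A^{(0)}=A^{(-1)}$ be the initial matrix, and regard phase $0$ as empty. We claim that the following statements hold between operations in phase $\ell\ge1$.

- (i) $N,I,J,\Delta,W$ are as in Lemma 4.3 for the current matrix $A$ and $\bar A=A^{(\ell-2)}$.
- (ii) $J$ is the set of columns touched so far in phases $\ell-1$ and $\ell$. In the element setting, $I$ is the set of rows touched in these phases.
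- (iii) The running job will return $X,Y$ with $N-XY=(A^{(\ell-1)})^{-1}$.

**Correctness.** The statements hold after initialization. Enlarging $I$ or $J$ keeps $D$ zero outside $I\times J$, so Extend preserves (i) by Lemma 4.3(a) and (b). In particular, queries are answered correctly, and they do not change the state. After line 3 we have $j\in J$, and $u$ is zero outside $I$. By Lemma 4.3(d), statements (i) and (ii) hold for the updated matrix after line 4.

At the end of phase $\ell$ we have $A=A^{(\ell)}$. By (iii), line 6 changes $\bar A$ to $A^{(\ell-1)}$. The new $D$ is the sum of the updates of phase $\ell$, so line 7 produces valid $I$, $J$ and $\Delta$. The restricted window is correct because $M$ has not changed. This proves (i) and (ii) for phase $\ell+1$.

By Lemma 4.3(b) with $Q=[n]$, the matrix $Y$ in line 8 is $M_{J,*}$. Lemma 4.3(c) then gives (iii) for phase $\ell+1$, since $N$ stays fixed until the job ends.

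**Cost.** By (ii), we have $|J|\le m$ and $|I|\le s$ at the start of a phase, and $|J|=O(m)$ and $|I|=O(s)$ at all times. Extend reads only $N_{p,I}$ and $N_{J,q}$, which have $O(s)$ entries because $m\le s$. Evaluating $(N_{p,I}\Delta)W$ and $W(\Delta N_{J,q})$ takes four matrix-vector products of cost $O(sm)$ each. Lines 4 and 7 and the copying also cost $O(sm)$. ∎

### 4.3 Storing the Old Inverse

In both proofs, pre-processing consists of one matrix inversion.

*Proof of Theorem 4.1.* Let $m=\lceil n^\varepsilon\rceil$ and store $N$ explicitly. Since $I=[n]$, we have $X=N\Delta$ and $Y=W$. We let the job also write $N-XY$ into a new array, so that line 6 only switches a pointer.

The job performs two products whose three dimensions are at most $n,n,m$ in some order. It therefore costs $O(n^{\omega(1,1,\varepsilon)})$, spread over $m$ updates. By Lemma 4.4, all other work costs $O(nm)=O(n^{1+\varepsilon})$ per update or query. ∎

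*Proof of Theorem 4.2.* Let $m=\lceil n^{\varepsilon_1}\rceil$, $r=\lceil n^{\varepsilon_2}/m\rceil$ and $k=rm$. Then $m\le k=\Theta(n^{\varepsilon_2})$. We store
$$N=B-\sum_h X_hY_h$$
as an explicit matrix $B$ and a list of pairs $(X_h,Y_h)$. Initially $B=A^{-1}$ and the list is empty. Line 6 appends the pair $(X,Y)$ by pointer. Each pair has inner dimension at most $m$.

**Keeping the list short.** At the end of every $r$th phase, directly after line 6, we do two things. First, we replace $B$ by the output of the previous *merge job*, if there was one, and delete the pairs that it covered. This does not change $N$. Second, we start a new merge job, to run over the next $k$ updates. It writes $B-\sum_hX_hY_h$ into a new array, where the sum is over the pairs now in the list.

Each merge covers the $r$ pairs appended since the previous merge started, so the list never holds more than $2r$ pairs. Placing the $X_h$ side by side and stacking the $Y_h$ gives $N=B-LR$ with inner dimension at most $2k$.

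**Cost.** There are three contributions.

- An entry of $N$ costs $O(k)$. By Lemma 4.4, the work outside the jobs is $O(mk+m^2)=O(n^{\varepsilon_1+\varepsilon_2})$ per update or query.
- The job in line 8 first computes $N_{*,I}=B_{*,I}-LR_{*,I}$ and $N_{J,*}=B_{J,*}-L_{J,*}R$. It then computes $N_{*,I}\Delta$ and $W(\Delta N_{J,*})$. These are five products whose dimensions are at most $n,2k,m$ in some order. They cost $O(n^{\omega(1,\varepsilon_1,\varepsilon_2)})$, spread over $m$ updates.
- A merge is one product with dimensions at most $n,k,n$. It costs $O(n^{\omega(1,1,\varepsilon_2)})$, spread over $k$ updates.

An update pays for all three contributions, and a query only for the first. ∎

### 4.4 Applications

Any reduction that uses the two theorems as black boxes can use Algorithm 1. Two known consequences can also be read off directly.

**Determinant.** The scalar $\gamma$ in line 4 satisfies $\det(A+ue_j^\top)=\gamma\det A$. Maintaining the determinant therefore takes one extra multiplication per update.

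**Explicit submatrices.** In the element setting, fix $S,T\subseteq[n]$ of size at most $m$. Start with $J=S$, $I=T$, $\Delta=0$ and $W=N_{S,T}$, and never delete these indices in line 7. All size bounds change by a constant factor, and $(A^{-1})_{S,T}$ is always available as part of $W$. Results of this kind appear in [San05, BNS19, BFN22].

## 5 Open Problems

**Look-ahead.** The algorithms of [BNS19, Section 6] are faster when the positions of future operations are roughly known. Can nested windows give an equally short proof of those bounds?

**Optimality.** The hinted matrix-vector conjectures of [BNS19] imply that the balanced bounds are tight. Alman and Vassilevska Williams [AV26, Section 5.4] refute these conjectures for thin hints, a different parameter range from the one behind the exponents $1.407$ and $1.529$. Can their technique speed up either of the two jobs at the parameters used here?

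## Appendix A Balancing the Terms

Write $f(x)=\omega(1,1,x)$. Le Gall and Urrutia [LU18] prove the following bounds.

| $x$ | 0.5286 | 0.60 | 0.65 | 0.85 | 0.90 |
|---|---|---|---|---|---|
| upper bound on $f(x)$ | 2.057085 | 2.093981 | 2.123097 | 2.258317 | 2.295544 |

In Theorem 4.1, take $\varepsilon=0.5286$. Both exponents are then below $1.529$.

In Theorem 4.2, take $\varepsilon_1=0.5512$ and $\varepsilon_2=0.8556$. The function $f$ is convex [LR83], so interpolation gives $f(\varepsilon_2)<2.26249$ and $f(\varepsilon_1/\varepsilon_2)<2.11978$. Cutting the dimension $n$ into blocks of size $n^{\varepsilon_2}$ gives
$$\omega(1,\varepsilon_1,\varepsilon_2)\le 1-\varepsilon_2+\varepsilon_2\,f(\varepsilon_1/\varepsilon_2)<1.9581 .$$
The three exponents are at most $1.4068$, $1.4069$ and $1.4069$, all below $1.407$.

Better bounds on matrix multiplication carry over by substitution. If $\omega=2$, the choices $\varepsilon=1/2$ and $(\varepsilon_1,\varepsilon_2)=(1/2,3/4)$ give the exponents $1.5$ and $1.25$.
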